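\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tM}{\widetilde M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}

\title[Scattering poles without hyperbolicity]{On the number of scattering poles for convex obstacles without hyperbolicity}
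\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Laplacian outside two or more smooth convex bodies in $\R^d$ which satisfy the non-eclipse condition. The curvature may vanish, so the billiard flow need not be hyperbolic and its dynamical zeta functions need not exist. We prove the modified Lax--Phillips conjecture for the Neumann problem outside every such obstacle: for each $\delta<1$, some strip contains at least $R^\delta$ resonances with real part less than $R$, for all large $R$. In the plane, one degenerate periodic ray allows any $\delta<5/4$ along a sequence of $R$, for the Dirichlet problem as well. Similar superlinear bounds hold in higher dimensions under additional assumptions.
\end{abstract}

\maketitle

\section{Introduction}

Let $D_1,\dots,D_r\subset\R^d$, $r\ge2$, $d\ge2$, be compact convex sets with non-empty interior and $C^\infty$ boundary, and let $D$ be their union. We impose Ikawa's non-eclipse condition
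\begin{equation}\label{eq:H}
D_k\cap\text{convex hull}\,(D_i\cup D_j)=\emptyset\qquad\text{for } i\ne k,\ j\ne k .
\end{equation}
For $r=2$ it only says that the bodies are disjoint. We call $D_j$ \emph{positively curved} if the second fundamental form of $\pa D_j$ is everywhere definite. This is \emph{not} assumed: the curvature may vanish to any order, and the boundary may contain flat pieces.

Let $\cR(\lambda)=(-\Delta-\lambda^2)^{-1}$, $\Im\lambda>0$, be the resolvent of the Neumann or Dirichlet Laplacian in $\R^d\setminus D$. As an operator from $L^2_{\rm comp}$ to $L^2_{\rm loc}$ it continues meromorphically to $\Re\lambda>0$. Its poles are the scattering poles, or resonances. The multiplicity of a pole is the dimension of the space spanned by the ranges of the polar coefficients, which equals the rank of the residue (see \cite[Chapter 4]{DZ}). Counting with multiplicities, set
\[
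\cN(A,R)=\sharp\{\text{resonances }\lambda:\ 1\le\Re\lambda\le R,\ \Im\lambda\ge-A\}.
\]
The modified Lax--Phillips conjecture of Ikawa \cite{Ik90a} predicts that for a trapping obstacle $\cN(A,R)$ is unbounded in $R$ for some $A$.

Suppose for a moment that all $D_j$ are positively curved. For $r=2$ the resonances in a strip were determined by Ikawa \cite{Ik83} and G\'erard \cite{Ge}. For $r\ge3$ the known results rest on the coefficients of the Dirichlet series
\begin{equation}\label{eq:eta}
\sum_\gamma \ve^{m(\gamma)}\,\frac{\tau^\sharp(\gamma)e^{-s\tau(\gamma)}}{|\det(\id-P_\gamma)|^{1/2}} .
\end{equation}
Here $\gamma$ is a periodic ray with period $\tau(\gamma)$, primitive period $\tau^\sharp(\gamma)$, $m(\gamma)$ reflections and linearized Poincar\'e map $P_\gamma$. Throughout the paper $\ve=1$ for the Neumann problem and $\ve=-1$ for the Dirichlet problem. Ikawa \cite{Ik90a} showed that the conjecture holds as soon as \eqref{eq:eta} has a singularity. This is always so for $\ve=1$, and Petkov \cite{Pe02} obtained in that case the lower bound $R^\delta$, $\delta<1$, in a strip depending on $\delta$. For $\ve=-1$ a singularity exists for small obstacles (Ikawa \cite{Ik90b}, Stoyanov \cite{St}) and for analytic ones (Chaubet and Petkov \cite{CP}). Petkov \cite{Pe24} proved bounds of the same type for the poles of \eqref{eq:eta}, and in \cite{Pe26} he replaced the existence of a singularity by a separation condition on the periods.

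This approach is not available when the curvature vanishes. The denominators in \eqref{eq:eta} can be zero, periodic rays need not be isolated or form clean families, and the singularities of the wave trace need not have asymptotic expansions. As far as we know, resonances in a strip have been found in this situation only for particular pairs of bodies, by Ikawa \cite{Ik85} and Farhy \cite{Fa94,Fa95}. The theorem of Sj\"ostrand and Zworski \cite{SZ} applies to degenerate rays whose singularity can be computed, but it gives resonances in logarithmic regions.

Our aim is to treat all convex bodies satisfying \eqref{eq:H}. A \emph{configuration} of length $|w|=n\ge1$ is a sequence $w=(j_0,\dots,j_n)$ in $\{1,\dots,r\}$ with $j_i\ne j_{i+1}$. For $y\in D_{j_0}$ and $x\in D_{j_n}$ put
\begin{equation}\label{eq:S}
S_w(x,y)=\min\Big\{\sum_{i=0}^{n-1}|x_{i+1}-x_i|:\ x_0=y,\ x_n=x,\ x_i\in D_{j_i}\Big\}.
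\end{equation}
We call $w$ \emph{closed} if $j_n=j_0$, and then we set
\[
\Phi_w(x)=S_w(x,x),\qquad \ell_w=\min_{D_{j_0}}\Phi_w,\qquad
V_w(t)={\rm vol}\{x\in\pa D_{j_0}:\ \Phi_w(x)\le\ell_w+t\}.
\]
The numbers $\ell_w$ are the periods of the periodic rays. Our main result is the following.

\begin{theo}\label{th:1}
For the Neumann problem there exists $A_0>0$ such that for every $0<\delta<1$ and all sufficiently large $R$,
\begin{equation}\label{eq:main}
\cN\Big(\frac{A_0}{1-\delta},R\Big)\ge R^\delta .
\end{equation}
The same holds for the Dirichlet problem if $r=2$.

For the Dirichlet problem with $r\ge3$, suppose that there are $C_0>0$ and infinitely many closed $w$ such that $|\ell_w-\ell_{w'}|\ge e^{-C_0\ell_w}$ for all closed $w'$ with $|w|-|w'|$ odd. Then for every $\delta<1$ there exists $A$ such that $\cN(A,R)\ne\cO(R^\delta)$.
\end{theo}

Degenerate rays produce more than linearly many resonances. They also allow us to treat the Dirichlet problem with no analyticity, smallness or separation assumption. Put $\sigma=(d-1)/2$.

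\begin{theo}\label{th:2}
Suppose that $V_{w_0}(t)\ge c\,t^{\sigma-\alpha}$ for $0<t\le1$, with some closed $w_0$ and some $c,\alpha>0$. Then for every $\delta<1+\alpha$ there exists $A$ such that $\cN(A,R)\ne\cO(R^\delta)$, in each of the following cases:
\begin{itemize}
\item[(a)] $d=2$, with either boundary condition;
\item[(b)] $d=3$, with the Neumann condition;
\item[(c)] $d\ge2$ and $D_3,\dots,D_r$ are positively curved, with either boundary condition.
\end{itemize}
\end{theo}

\begin{rem}
Suppose that the Hessian of $\Phi_w|_{\pa D}$ at a minimum has a kernel of dimension $k\ge1$, which means that $\dim\ker(\id-P_\gamma)=k$ for the corresponding ray. In suitable coordinates $\Phi_w-\ell_w\le C(|x'|^2+|x''|^4)$ with $x''\in\R^k$, so we may take $\alpha=k/4$. In the plane this applies to the double of any periodic ray with zero curvature at all its reflection points. For two parallel flat pieces facing each other we may take $\alpha=\sigma$.
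\end{rem}

\begin{rem}
We do not settle the Dirichlet problem for arbitrary smooth positively curved bodies, where rays with even and odd numbers of reflections could in principle cancel. Nor do we remove the condition \eqref{eq:H}.
\end{rem}

From \cite{Ik90a,Pe02,Pe24} we take the idea of using a trace formula at frequency $R$ and at a time which is a small multiple of $\log R$. The reduction to a boundary operator follows the pattern of \cite{Ge,NSZ}. The new point is that we never evaluate the contribution of a degenerate ray. We keep it as an integral over $\pa D$ with phase $\Phi_w$. By convexity its leading amplitude is non-negative and $\ell_w$ is the only critical value of the phase on its support. So each contribution is positive to leading order and lies to the right of $\ell_w$. We choose a period with a gap on its left, and a high frequency test function whose real part is positive on its right. All neighbouring rays then add up, however degenerate they are.

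Section 2 contains the geometric estimates and the description of the boundary operator. In Section 3 we establish a local trace formula, and in Section 4 we deduce Theorems \ref{th:1} and \ref{th:2}. The expansion of long products of boundary operators is proved in the Appendix.

\section{Preliminaries}

The constants below never depend on the configuration. Let $d_0=\min_{i\ne j}\dist(D_i,D_j)$ and $d_1={\rm diam}\,D$. Let $\nu$ be the unit normal to $\pa D$ pointing out of $D$, and let $\nabla_T$ be the gradient along $\pa D$. Set
\[
e(y,x)=\frac{x-y}{|x-y|},\qquad h(y,x)=\langle e(y,x),\nu(y)\rangle\quad(y\in\pa D).
\]
By \eqref{eq:H} and compactness there exists $\omega>0$ such that
\begin{equation}\label{eq:omega}
|e(y,x)+e(y,x')|\ge4\omega,\qquad y\in D_j,\quad x,x'\in D\setminus D_j .
\end{equation}
For such points with $y\in\pa D_j$, since the two vectors have equal length,
\begin{equation}\label{eq:refl}
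e(y,x)+e(y,x')=\mu\,\nu(y)\quad\Longrightarrow\quad h(y,x)=h(y,x')=\mu/2,\quad|\mu|\ge4\omega .
\end{equation}
When this holds with $\mu>0$ we say that the \emph{reflection law} holds at $y$.

\begin{lemm}\label{le:S}
Let $|w|=n$. The function $S_w$ is convex. The minimum in \eqref{eq:S} is attained at a unique point. There $x_i\in\pa D_{j_i}$, and the reflection law holds at $x_i$, for $0<i<n$. The maps $x_i(x,y)$ and $S_w(x,y)$ are smooth, with $C^l$ norms at most $C_ln^{C_l}$. Moreover,
\begin{equation}\label{eq:grad}
\nabla_xS_w=-e(x,x_{n-1}),\qquad\nabla_yS_w=-e(y,x_1),\qquad0\le\pa_x^2S_w\le d_0^{-1}.
\end{equation}
\end{lemm}

\begin{proof}
The length $L$ is a convex function of $(x_0,\dots,x_n)$, so its partial minimum $S_w$ is convex. By \eqref{eq:omega}, $-\nabla_{x_i}L=e(x_i,x_{i-1})+e(x_i,x_{i+1})$ does not vanish. At a minimum, therefore, $x_i\in\pa D_{j_i}$ and this vector equals $\mu_i\nu(x_i)$ with $\mu_i>0$. The Hessian of $L$ on the product of the boundaries is
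\begin{equation}\label{eq:Q}
Q(v)=\sum_i\frac{|\pi_i(v_{i+1}-v_i)|^2}{|x_{i+1}-x_i|}+\sum_i\mu_i\,{\rm II}(v_i),\qquad v_i\in T_{x_i}\pa D .
\end{equation}
Here ${\rm II}\ge0$ is the second fundamental form and $\pi_i$ is the orthogonal projection onto $(x_{i+1}-x_i)^\perp$. By the reflection law,
\[
u_i:=|\pi_iv_i|=|\pi_{i-1}v_i|\ge2\omega|v_i| .
\]
Since $v_0=v_n=0$, we get $Q(v)\ge d_1^{-1}\sum(u_{i+1}-u_i)^2\ge cn^{-2}\sum|v_i|^2$. The set of minimizers is thus convex and discrete, so it is a point. This remains true for $x,y$ in small neighbourhoods of the bodies, and the implicit function theorem gives smoothness.

In the charts of a fixed finite atlas, each critical point equation involves three consecutive points and has derivatives bounded independently of $n$. The Jacobian matrix of the system has an inverse of norm $\cO(n^2)$. Differentiating $l$ times, we express the $l$-th derivatives of the $x_i$ as this inverse applied to polynomials in the lower derivatives. The $C^l$ bounds follow by induction. Finally,
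\[
S_w(x',y)\le S_w(x,y)+|x'-x_{n-1}|-|x-x_{n-1}|,
\]
with equality at $x'=x$, and similarly in $y$. This gives \eqref{eq:grad}.
\end{proof}

Let $U_w$ be the set of $(x,y)\in\pa D_{j_n}\times\pa D_{j_0}$ where $h(x,x_{n-1})$ and $h(y,x_1)$ are both at least $\omega/2$. Let $U'_w$ be the set where both are at least $\omega$. For closed $w$ we write $x\in U_w$ instead of $(x,x)\in U_w$, and likewise for $U'_w$. We denote by $w^m$ the configuration $w$ repeated $m$ times.

As in the last proof, every minimum point $x_*$ of $\Phi_w$ lies on $\pa D_{j_0}$ and satisfies the reflection law, so it defines a periodic ray. Conversely, a periodic ray satisfies the first order conditions of the convex minimization problem, so its period is $\ell_w$.

\begin{lemm}\label{le:Phi}
There exists $c_1>0$ such that for every closed $w$ and every minimum point $x_*$ of $\Phi_w$:
\begin{itemize}
\item[(i)] $\Phi_w(x)-\ell_w\le|\nabla_T\Phi_w(x)|\,|x-x_*|$ for $x\in U_w$;
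\item[(ii)] if $x\in\pa D_{j_0}$ and $\Phi_w(x)\le\ell_w+c_1$, then $x\in U'_w$;
\item[(iii)] $V_w(t)\ge c_1t^\sigma$ for $0<t\le1$;
\item[(iv)] $\ell_{w^m}=m\ell_w$ and $V_{w^m}(t)\ge V_w(t/m)$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) By \eqref{eq:grad}, on $U_w$ we have $\nabla\Phi_w=\nabla_T\Phi_w-\mu\nu$ with $\mu>0$. Since $\Phi_w$ is convex and $\langle\nu(x),x_*-x\rangle\le0$,
\[
\ell_w-\Phi_w(x)\ge\langle\nabla\Phi_w(x),x_*-x\rangle\ge\langle\nabla_T\Phi_w(x),x_*-x\rangle .
\]

(ii) Freeze the points $x_i=x_i(x,x)$ and put $f(x')=|x'-x_1|+|x'-x_{n-1}|$. Then
\begin{equation}\label{eq:f}
\Phi_w(x')\le\Phi_w(x)+f(x')-f(x),\qquad x'\in D_{j_0},
\end{equation}
so $f(x)-\min_{D_{j_0}}f\le\Phi_w(x)-\ell_w$. If the left hand side vanishes, both $h(x,x_1)$ and $h(x,x_{n-1})$ are at least $2\omega$ by \eqref{eq:refl}. The claim follows by compactness of the set of triples $(x,x_1,x_{n-1})$.

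(iii) Take $x=x_*$ in \eqref{eq:f}. As $\nabla_Tf(x_*)=0$, we get $\Phi_w(x')\le\ell_w+C|x'-x_*|^2$ on $\pa D_{j_0}$.

(iv) Clearly $\Phi_{w^m}\le m\Phi_w$. Given a closed polygon $(x_i)$ of type $w^m$ and length $L$, the points $m^{-1}\sum_{k<m}x_{i+kn}$ form a closed polygon of type $w$ and length at most $L/m$. Both claims follow.
\end{proof}

\begin{lemm}\label{le:nd}
Let $w$ be closed and $|w|=n$. Suppose that one of the bodies $D_{j_i}$ is positively curved, or that $d=2$ and $n$ is odd. Then $\Phi_w(x)-\ell_w\ge cn^{-C}|x-x_*|^2$ on $D_{j_0}$. Moreover, for smooth $\beta$ supported in $U_w$ and $\xi\ge1$,
\[
\Big|\int_{\pa D}e^{i\xi\Phi_w}\beta\,dx\Big|\le Cn^C\|\beta\|_{C^d}\,\xi^{-\sigma}.
\]
\end{lemm}

\begin{proof}
The Hessian of $\Phi_w|_{\pa D}$ at $x_*$ in a direction $v_0$ is a value of the form \eqref{eq:Q} with $v_n=v_0$, the indices being taken modulo $n$. If $D_{j_k}$ is positively curved, then
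\[
Q\ge c\sum(u_{i+1}-u_i)^2+cu_k^2\ge cu_0^2/n .
\]
If $d=2$, let instead $u_i$ be the component of $v_i$ along $e(x_i,x_{i+1})$ rotated by $\pi/2$. A reflection reverses orientation, so $|\pi_i(v_{i+1}-v_i)|=|u_{i+1}+u_i|$. For odd $n$ we have $2u_0=\sum_{i<n}(-1)^i(u_i+u_{i+1})$, and again $Q\ge cu_0^2/n$.

The inward normal derivative of $\Phi_w$ at $x_*$ is at least $4\omega$. By Lemma \ref{le:S}, it follows that $\Phi_w-\ell_w\ge cn^{-1}|x-x_*|^2$ at the points of $D_{j_0}$ with $|x-x_*|\le cn^{-C}$. Convexity along segments issuing from $x_*$ gives the first claim.

By Lemma \ref{le:Phi}(i) we now have $|\nabla_T\Phi_w|\ge cn^{-C}|x-x_*|$ on $U_w$. Split the integral smoothly at $|x-x_*|\sim\xi^{-1/2}$. The inner part is $\cO(\|\beta\|_\infty\xi^{-\sigma})$. In the outer part integrate by parts $d$ times, gaining each time a factor $Cn^C\xi^{-1}|x-x_*|^{-2}$.
\end{proof}

We pass to the boundary operator. Let $\mathcal B u$ denote $\pa_\nu u|_{\pa D}$ or $u|_{\pa D}$, according to the boundary condition, and let $\cR_j(\lambda)$ be the resolvent outside the single body $D_j$. We use two classical results.

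The first is the theorem of Melrose and Sj\"ostrand \cite{MS} (see also \cite{PS}): for both boundary conditions, the singularities of the wave kernel propagate, up to the boundary, along generalised rays. Outside a convex body such a ray either has exactly one transversal reflection or is a straight line. Indeed, gliding can occur only where the normal curvature vanishes, and the ray is then straight. In particular $D_j$ is non-trapping.

The second is its consequence obtained by Vainberg's method (\cite{Va}, \cite[\S4.6]{DZ}): for every $A$ there exists $C_A$ such that the cut-off resolvent of a non-trapping obstacle is holomorphic and $\cO(|\lambda|^{-1})$ on $L^2$ in
\[
\Lambda_A=\{|\Im\lambda|\le A,\ \Re\lambda\ge C_A\}.
\]

Let $H_j(\lambda)g$ be the outgoing solution of $(\Delta+\lambda^2)u=0$ outside $D_j$ with $\mathcal Bu=g$ on $\pa D_j$. The kernel of $H_j$ is $-\cR_j(x,y)$ in the Neumann case and $\pa_{\nu(y)}\cR_j(x,y)$ in the Dirichlet case. Define $M(\lambda)=(M_{ij})$ on $L^2(\pa D)=\bigoplus L^2(\pa D_j)$ by
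\[
M_{jj}=0,\qquad M_{ij}g=-\mathcal B(H_jg)|_{\pa D_i}\quad(i\ne j).
\]
Thus $\mathcal B\sum_jH_jg_j=(\id-M)g$. By elliptic regularity in each variable, $M$ has a smooth kernel, and there exists $p\ge2\sigma$, \emph{independent of $A$}, such that
\begin{equation}\label{eq:trn}
\|M(\lambda)\|_{\tr}\le C_A|\lambda|^{p/2},\qquad\lambda\in\Lambda_A .
\end{equation}
Fix $\chi\in C^\infty(\R;[0,1])$ equal to $0$ on $(-\infty,\omega/2]$ and to $1$ on $[\omega,\infty)$. Write $M=\tM+E$, where $\tM$ has kernel $\chi(h(x,y))\chi(h(y,x))M(x,y)$.

\begin{lemm}\label{le:M}
Fix $a>0$ and let $\lambda=\xi+ia$, $\xi\to+\infty$.
\begin{itemize}
\item[(i)] For $i\ne j$ the kernel of $\tM_{ij}$ is $\ve(\xi/2\pi i)^\sigma e^{i\xi|x-y|}m(x,y,\xi)$, where $m\sim\sum_{k\ge0}\xi^{-k}m_k$ in $C^\infty$ and
\[
m_0=\chi(h(x,y))\,\chi(h(y,x))\,\tilde h\,|x-y|^{-\sigma}e^{-a|x-y|}.
\]
Here $\tilde h=h(x,y)$ for the Neumann problem and $\tilde h=h(y,x)$ for the Dirichlet problem.
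\item[(ii)] $\|XEY\|_{\tr}=\cO(\xi^{-\infty})$ for $X,Y\in\{M,\tM\}$.
\item[(iii)] If $a$ is large enough, then $\|\tM\|\le1/4$ for all large $\xi$.
\end{itemize}
\end{lemm}

\begin{proof}
We have $\cR_j(\lambda)=\int_0^\infty e^{i\lambda t}K(t)\,dt$, where $K(t,x,y)$ is the kernel of $\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ outside $D_j$. Let $x$ be near $D_i$ and $y\in\pa D_j$. By the description of the rays, the wave front sets of $K$ and $\pa_{\nu(y)}K$ in $t>0$ lie in the conormal bundle of $\{t=|x-y|\}$, over the set $\{h(y,x)\ge0\}$.

For large $t$ each derivative of these kernels grows at most polynomially. To see this, take a cut-off $\phi$ equal to $1$ near $D$, and a time $t_0$ after which no singularity of $u=K(\cdot,x,\cdot)$ meets a ball containing $\supp\phi$. Let $v$ be the free wave with the Cauchy data of $(1-\phi)u$ at $t_0$. Then $u-(1-\phi)v$ solves the mixed problem with smooth compatible data and a smooth source of polynomial growth, and the energy estimates apply.

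Consequently the semiclassical wave front set of the kernel of $M_{ij}$, with parameter $1/\xi$, is contained in the compact set
\begin{equation}\label{eq:WF}
\{(x,y;\,d_{x,y}|x-y|):\ h(y,x)\ge0\}\subset T^*(\pa D_i\times\pa D_j).
\end{equation}
Where $h(y,x)>0$ the reflection is transversal and geometrical optics applies. There the kernel of $H_j$ is $e^{i\xi|x-y|}$ times a classical symbol. Its leading term is obtained by replacing $\cR_j$ by twice the free Green function
\[
G_0(x,y)\sim\frac{i}{2\lambda}\Big(\frac{\lambda}{2\pi i|x-y|}\Big)^\sigma e^{i\lambda|x-y|}.
\]
Since $\pa_{\nu(y)}|x-y|=-h(y,x)$, this gives (i).

By \eqref{eq:WF}, the kernel $\iint X(x,x')E(x',y')Y(y',y)\,dx'dy'$ is $\cO(\xi^{-\infty})$ in $C^\infty$ unless $|x-x'|+|x'-y'|+|y'-y|$ has a critical point $(x',y')\in\supp E$ with $h(x',x)\ge0$ and $h(y',x')\ge0$. At such a point \eqref{eq:refl} gives $h(x',y')\ge2\omega$ and $h(y',x')\ge2\omega$, so $E$ vanishes near it. This proves (ii).

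On the support of $m$ the mixed Hessian of $|x-y|$ on $\pa D_i\times\pa D_j$ is non-degenerate. H\"ormander's $L^2$ estimate \cite{Ho73} for such oscillatory integrals gives $\|\tM\|\le C\|m\|_{C^l}$, with $C$ and $l$ independent of $a$. Since $\|m_0\|_{C^l}\le C(1+a)^le^{-ad_0}$, we obtain (iii).
\end{proof}

From now on $a\ge1$ is fixed so that (iii) holds.

\section{Local trace formula}

Introduce the regularised determinant
\[
Z(z)=\det\big(\id-M(z+ia)\big)\exp\big(\tfrac12\tr M(z+ia)^2\big).
\]
By \eqref{eq:trn}, after increasing $C_A$, it is holomorphic in $\Lambda_A$ and
\begin{equation}\label{eq:Zup}
\log|Z(z)|\le C_A|z|^p,\qquad z\in\Lambda_A .
\end{equation}

\begin{lemm}\label{le:Z}
{\rm(i)} If $z_0\in\Lambda_A$ is a zero of $Z$ of order $k$, then $\lambda_0=z_0+ia$ is a resonance of multiplicity at least $k$.

{\rm(ii)} For large real $\xi$ we have $Z(\xi)\ne0$, and a continuous branch of the logarithm satisfies
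\[
-\log Z(\xi)=\sum_{n\ge3}\frac1n\tr\tM^n+\cO(\xi^{-\infty}),\qquad|\tr\tM^n|\le C\xi^p\,2^{-n},
\]
where $\tM=\tM(\xi+ia)$.
\end{lemm}

\begin{proof}
(i) Let $\mathcal J$ be the space of polar parts $g(\lambda)$ at $\lambda_0$ such that $(\id-M)g$ is holomorphic. By the Gohberg--Sigal factorisation \cite[\S C.4]{DZ}, $\dim\mathcal J=k$. The coefficients of $g\in\mathcal J$ are smooth, since $g$ is the polar part of $Mg$. Put $u=\sum H_jg_j$, and let $\mathcal E$ be an extension operator with compact support such that $\mathcal B\mathcal E=\id$. We have
\[
u=\big(\mathcal E+\cR(\lambda)(\Delta+\lambda^2)\mathcal E\big)(\id-M)g .
\]
Indeed, this operator identity holds for $\Im\lambda>0$ by uniqueness, and it continues analytically. So $\Res_{\lambda_0}u$ lies in the span of the ranges of the polar coefficients of $\cR$.

It remains to see that $g\mapsto\Res_{\lambda_0}u$ is injective. If $\Res u=0$, then $\Res(\lambda^{2l}u)=(-\Delta)^l\Res u=0$ for all $l$. As $\lambda_0\ne0$, it follows that $u$ is holomorphic. For $i\ne j$ the function $H_ig_i$ solves the Helmholtz equation inside $D_j$, so Green's formula gives
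\[
H_jg_j=\int_{\pa D_j}\big(u\,\pa_\nu G_0-G_0\,\pa_\nu u\big)\,dy .
\]
Hence $H_jg_j$ and $g_j=\mathcal BH_jg_j$ are holomorphic, and $g=0$.

(ii) For $n\ge3$ we have
\[
M^n-M\tM^{n-2}M=\sum_{k=0}^{n-3}M^k\,\big(ME\tM^{n-3-k}M\big).
\]
By Lemma \ref{le:M} and \eqref{eq:trn}, the bracket has trace norm at most $4^{k-n}\cO(\xi^{-\infty})$, uniformly in $k$ and $n$. Induction on $n$ gives $\|M^n\|\le C\xi^p2^{-n}$ for large $\xi$, and shows that the right hand side has trace norm $2^{-n}\cO(\xi^{-\infty})$. Also
\[
\tr(M\tM^{n-2}M)-\tr\tM^n=\tr\big((M+\tM)E\tM\,\tM^{n-3}\big)=4^{-n}\cO(\xi^{-\infty}).
\]
The spectral radius of $M$ is at most $1/2$ and $\tr M=0$, so $-\log Z=\sum_{n\ge3}n^{-1}\tr M^n$. This proves the formula. Finally, $|\tr\tM^n|\le4^{2-n}\|\tM\|^2_{\rm HS}\le C4^{-n}\xi^{2\sigma}$.
\end{proof}

For a configuration $w$ put $\tM_w=\tM_{j_nj_{n-1}}\cdots\tM_{j_1j_0}$. The next proposition is proved in the Appendix.

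\begin{prop}\label{pr:WKB}
There exist $B\ge1$ and smooth functions $b_{w,k}$ supported in $U_w$ such that for every $N$, all large $\xi$ and every $w$ with $|w|=n$,
\[
\Big|\tM_w(x,y)-\ve^n\Big(\frac{\xi}{2\pi i}\Big)^\sigma e^{i\xi S_w(x,y)}\sum_{k<N}\xi^{-k}b_{w,k}(x,y)\Big|\le C_NB^n\xi^{\sigma-N}.
\]
Moreover $\|b_{w,k}\|_{C^l}\le C_{k,l}B^n$, $b_{w,0}\ge0$, and $b_{w,0}\ge B^{-n}$ on $U'_w$.
\end{prop}

Fix $\kappa\ge1$ with $e^{\kappa d_0}\ge8rB$. Let $\mathcal C$ be the set of closed configurations with $|w|\ge3$. For $T\ge1$ put $\rho_T(t)=t\,e^{-(t-T)^2/4}$, and for $w\in\mathcal C$ define on $\pa D_{j_0}$
\[
\beta_{w,k}(x)=\frac1{|w|}\sum_{k'+l=k}\binom{\sigma-k'}{l}(-i)^l\rho_T^{(l)}(\Phi_w(x))\,b_{w,k'}(x,x).
\]
We have $|w|d_0\le\Phi_w\le|w|d_1$, so $e^{-(\Phi_w-T)^2/8}\le Ce^{\kappa T-\kappa d_0|w|}$. There are at most $r^n$ closed configurations of length $n$. Hence Lemma \ref{le:S} and Proposition \ref{pr:WKB} give
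\begin{equation}\label{eq:beta}
\sum_{w\in\mathcal C}2^{|w|}\|\beta_{w,k}\|_{C^l}\le C_{k,l}\,e^{\kappa T}.
\end{equation}
Furthermore $\beta_{w,0}\ge0$. By Lemma \ref{le:Phi}(ii), for every $C_1$ there exists $c>0$ such that
\begin{equation}\label{eq:low}
|\ell_w-T|\le C_1,\quad\Phi_w(x)\le\ell_w+c_1\quad\Longrightarrow\quad\beta_{w,0}(x)\ge c\,e^{-\kappa T}.
\end{equation}
Finally, set
\[
F(z)=e^{-(z-\xi)^2-iT(z-\xi)},\qquad
\cS_T(\xi)=\frac{(2\pi i)^\sigma}{i\sqrt\pi}\int_{\xi/2}^{3\xi/2}\log Z(z)\,F'(z)\,dz .
\]

\begin{theo}\label{th:tr}
Let $A>0$ and $N\ge1$. For large $\xi$, uniformly in $1\le T\le\log\xi$, we have
\begin{equation}\label{eq:geo}
\cS_T(\xi)=\sum_{w\in\mathcal C}\ve^{|w|}\sum_{k<N}\xi^{\sigma-k}\int_{\pa D}e^{i\xi\Phi_w}\beta_{w,k}\,dx+\cO\big(e^{\kappa T}\xi^{\sigma-N}\big)
\end{equation}
and
\begin{equation}\label{eq:spec}
|\cS_T(\xi)|\le C_A\Big(\sum_je^{-(s_j-\xi)^2}+\xi^{p+1}e^{-AT}\Big).
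\end{equation}
Here the numbers $s_j\ge1$ depend only on $A$. The number of $s_j\le R$ is at most $\cN(A,R)$, and it is $\cO(R^{p+1})$.
\end{theo}

\begin{proof}
In Lemma \ref{le:Z}(ii) keep only the terms with $n\le n_1=(N+p+1)\log_2\xi$. This changes $\cS_T$ by $\cO(\xi^{-N})$. The trace of $\tM^n$ is the sum of $\int\tM_w(x,x)\,dx$ over the closed $w$ of length $n$. Apply Proposition \ref{pr:WKB} at the point $z=\xi+s$ with $N'$ terms, and expand $z^{\sigma-k'}$ in powers of $s$ to order $N'$. Since $(rB)^{n_1}$ is a power of $\xi$ independent of $N'$, all errors are $\cO(\xi^{-N})$ when $N'$ is large. With the same error we extend the integrals in $s$ to $\R$, where
\[
\frac{i}{\sqrt\pi}\int_\R s^le^{ist}\,\pa_s\big(e^{-s^2-iTs}\big)\,ds=(-i)^l\rho_T^{(l)}(t).
\]
This produces the functions $\beta_{w,k}$. By the estimates leading to \eqref{eq:beta}, we may drop the terms of order $\xi^{\sigma-k}$ with $k\ge N$ and restore the configurations with $|w|>n_1$. We obtain \eqref{eq:geo}.

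Let $z_j$ be the zeros of $Z$ with $-A-1\le\Im z_j\le0$ and $\Re z_j$ larger than a suitable constant, repeated according to their order. Put $s_j=\Re z_j$. By Lemma \ref{le:Z}(i) and $a\ge1$, at most $\cN(A,R)$ of them satisfy $s_j\le R$.

For large real $s$ we have $\log|Z(s)|\ge-Cs^p$ by Lemma \ref{le:Z}(ii). Combine this with \eqref{eq:Zup}, Jensen's formula and \cite[\S3.9, Lemma $\alpha$]{Ti}. With $\varrho=A+2$, we find that $Z$ has $\cO(s^p)$ zeros $\zeta$ in the disc $|\zeta-s|\le2\varrho$, and
\[
\frac{Z'(z)}{Z(z)}=\sum_\zeta\frac1{z-\zeta}+\cO(s^p),\qquad|z-s|\le\varrho .
\]
This gives the bound $\cO(R^{p+1})$. It also shows that the area integral of $|Z'/Z|$ over $[\xi/4,2\xi]+i[-A-1,0]$ is $\cO(\xi^{p+1})$.

We can therefore choose $\xi_-\in[\xi/4,\xi/2]$, $\xi_+\in[3\xi/2,2\xi]$ and $A'\in[A,A+1]$ such that $\int|Z'/Z|\,|dz|=\cO(\xi^{p+1})$ on the three non-real sides of the rectangle $[\xi_-,\xi_+]+i[-A',0]$. In the definition of $\cS_T$, move the endpoints to $\xi_\pm$ and integrate by parts. Both operations cost $\cO(\xi^{-\infty})$. Now apply the residue theorem to $FZ'/Z$ in the rectangle. We have $F=\cO(\xi^{-\infty})$ on the vertical sides, $|F|\le C_Ae^{-AT}$ on the lower side, and $|F(z_j)|\le C_Ae^{-(s_j-\xi)^2}$. Since $e^{-AT}\ge\xi^{-A}$, this gives \eqref{eq:spec}.
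\end{proof}

\section{Strips with infinitely many resonances}

In this section $R$ is large and
\[
0<\theta\le\frac1{20\kappa},\qquad T=\theta\log R,\qquad g=R^{-1/8},\qquad A=\frac{p+2}{\theta}.
\]
Fix an integer $N\ge\sigma+4$ and put
\[
I_w(\xi)=\sum_{k<N}\xi^{\sigma-k}\int_{\pa D}e^{i\xi\Phi_w}\beta_{w,k}\,dx,\qquad
\|f\|_R=\frac1R\int_{\sqrt R}^\infty e^{-\xi/2R}|f(\xi)|\,d\xi .
\]
For $\xi\ge\sqrt R$ the remainder in \eqref{eq:geo} is $\cO(R^{-1})$. By \eqref{eq:spec},
\[
\|\cS_T\|_R\le CR^{-1}\Big(1+\sum_je^{-s_j/2R}\Big),
\]
and the terms with $s_j>R\log^2R$ contribute $\cO(1)$ to the sum. Therefore
\begin{equation}\label{eq:up}
\Big\|\sum_{w\in\mathcal C}\ve^{|w|}I_w\Big\|_R\le\frac CR\big(1+\cN(A,R\log^2R)\big).
\end{equation}
The following lemma supplies the lower bound. It makes no assumption on the critical points of the phases.

\begin{lemm}\label{le:key}
Fix $C_1>0$. Let $w_*\in\cW\subset\mathcal C$ and $\ell_*=\ell_{w_*}$, with $|\ell_*-T|\le C_1$. Suppose that
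\begin{equation}\label{eq:gap}
w\in\cW,\quad|\ell_w-\ell_*|\le g\quad\Longrightarrow\quad\ell_w\ge\ell_*\ \text{ and }\ \ve^{|w|}=\ve^{|w_*|}.
\end{equation}
Then for large $R$, uniformly in $\cW$ and $w_*$,
\[
\Big\|\sum_{w\in\cW}\ve^{|w|}I_w\Big\|_R\ge c\,R^{\sigma-\kappa\theta}\,V_{w_*}(1/R).
\]
\end{lemm}

\begin{proof}
We first localise each integral near the minimum of its phase. Take $\psi\in C^\infty(\R;[0,1])$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. Put $\psi_w=\psi((\Phi_w-\ell_w)/g)$, and let $\tilde I_w$ be $I_w$ with $\beta_{w,k}$ replaced by $\psi_w\beta_{w,k}$. By Lemma \ref{le:Phi}(i), $|\nabla_T\Phi_w|\ge g/(4d_1)$ on the support of $(1-\psi_w)\beta_{w,k}$. So $l$ integrations by parts gain a factor $C_l|w|^{C_l}(\xi g^2)^{-l}$. For $\xi\ge\sqrt R$ we have $\xi g^2\ge\sqrt\xi$, and \eqref{eq:beta} gives
\[
\sum_w|I_w-\tilde I_w|=\cO(R^{-1}),\qquad\xi\ge\sqrt R .
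\]

Let $q=2N+\sigma+1$ and $\tau=\ell_*-q/R$. Consider
\[
J=\frac{\ve^{|w_*|}}R\int_0^\infty\Big(\frac\xi R\Big)^{2N}e^{-\xi/R}e^{-i\xi\tau}\sum_{w\in\cW}\ve^{|w|}\tilde I_w(\xi)\,d\xi .
\]
By \eqref{eq:beta} the interval $[0,\sqrt R]$ contributes $\cO(R^{-1})$. Thus
\begin{equation}\label{eq:J}
|J|\le C\Big\|\sum_{w\in\cW}\ve^{|w|}I_w\Big\|_R+\cO(R^{-1}).
\end{equation}
The integral in $\xi$ is a Gamma integral. With $t_w=R(\Phi_w-\tau)$ and $0<\arg(t_w+i)<\pi$, it gives
\begin{equation}\label{eq:J2}
e^{-i\pi q/2}J=R^\sigma\sum_{w\in\cW}\ve^{|w|+|w_*|}\int_{\pa D}\frac{\psi_w}{(t_w+i)^{q}}\sum_{k<N}\Gamma(q-k)\Big(\frac{t_w+i}{iR}\Big)^k\beta_{w,k}\,dx .
\end{equation}

If $|\ell_w-\ell_*|>g$, then $|t_w|\ge Rg/4$ on $\supp\psi_w$. By \eqref{eq:beta} all these configurations together contribute
\[
\cO\big(R^\sigma e^{\kappa T}(Rg)^{N-q}\big)=\cO(R^{-1}).
\]

For the remaining $w$, the hypothesis \eqref{eq:gap} shows that the sign in \eqref{eq:J2} is $+1$ and that $q\le t_w\le2Rg$ on $\supp\psi_w$. Hence $0<q\arg(t_w+i)\le1$, and
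\[
\Re\,(t_w+i)^{-q}\ge\tfrac12|t_w+i|^{-q}.
\]
On $\supp\psi_w$ the term $k=0$ of the inner sum is at least $ce^{-\kappa T}$ by \eqref{eq:low}. The other terms are $\cO(ge^{\kappa T})$ by \eqref{eq:beta}. Since $ge^{2\kappa T}\le R^{-1/40}$, for large $R$ the real part of the integrand is at least $ce^{-\kappa T}\psi_w|t_w+i|^{-q}$.

We keep only $w=w_*$ and the set $\{\Phi_{w_*}\le\ell_*+1/R\}$, on which $\psi_w=1$ and $t_w\le q+1$. This gives
\[
|J|\ge c\,R^{\sigma-\kappa\theta}V_{w_*}(1/R)-\cO(R^{-1}).
\]
By Lemma \ref{le:Phi}(iii) the first term is at least $cR^{-\kappa\theta}$, so it absorbs the errors here and in \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Suppose first that $\ve=1$ or $r=2$, so that $\ve^{|w|}=1$ for all closed $w$. By Lemma \ref{le:Phi}(iv), some repetition of a fixed closed configuration has its period at a bounded distance from $T$. Starting from this period, pass to a smaller one at distance at most $g$, as long as this is possible. The number of smaller periods is $\cO(r^{T/d_0})=\cO(e^{\kappa T})$. So the process stops, after a total displacement
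\begin{equation}\label{eq:disp}
\cO(ge^{\kappa T})=\cO(R^{-3/40}),
\end{equation}
at a period $\ell_*$ which satisfies \eqref{eq:gap} with $\cW=\mathcal C$. Lemma \ref{le:key}, Lemma \ref{le:Phi}(iii) and \eqref{eq:up} yield
\begin{equation}\label{eq:count}
\cN(A,R\log^2R)\ge cR^{1-\kappa\theta}
\end{equation}
for all large $R$. Choosing $\theta=(1-\delta)/(20\kappa)$, we obtain \eqref{eq:main} with $A_0=20\kappa(p+2)$.

Now let $\ve=-1$ and $r\ge3$. Decrease $\theta$ so that $C_0\theta\le1/20$. Let $w$ be one of the configurations in the hypothesis, define $R$ by $T=\ell_w$, and start the process from $\ell_w$. We have $e^{-C_0T}\ge R^{-1/20}$. By \eqref{eq:disp}, if $\ell_w$ is large, every configuration with period within $g$ of $\ell_*$ has the parity of $w$. Thus \eqref{eq:gap} holds, and we get \eqref{eq:count} along a sequence $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
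We may assume that $1<\delta<1+\alpha$. Choose $\theta$ with $4\kappa\theta<1+\alpha-\delta$. Let $w_*=w_0^m$, where $m$ is even and $\ell_*=m\ell_{w_0}$ is within $2\ell_{w_0}$ of $T$. Since $m=\cO(\log R)$, Lemma \ref{le:Phi}(iv) gives
\begin{equation}\label{eq:V}
V_{w_*}(1/R)\ge cR^{\alpha-\sigma-\kappa\theta}.
\end{equation}

{\bf Case (c).} Let $\cW$ consist of the configurations in $\mathcal C$ which use only the indices $1$ and $2$. Since $\alpha>0$, the first claim of Lemma \ref{le:nd} shows that $w_0$ uses only these indices, so $w_*\in\cW$. Every $w\in\cW$ has even length and $\ell_w=|w|\dist(D_1,D_2)$. Hence \eqref{eq:gap} holds. By Lemma \ref{le:nd} and \eqref{eq:beta}, $\sum_{w\notin\cW}|I_w|\le CR^{\kappa\theta}$. Now Lemma \ref{le:key}, \eqref{eq:V} and \eqref{eq:up} give
\[
\cN(A,R\log^2R)\ge cR^{1+\alpha-2\kappa\theta}-CR^{1+\kappa\theta}.
\]
So in this case $\cN(A,R)/R^\delta\to\infty$.

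{\bf Cases (a) and (b).} Here $\sigma\le1$. Define a positive measure $\mu$ on $\R$ by
\[
\int f\,d\mu=\sum_{w\in\mathcal C,\ \ve^{|w|}=1}\int_{\pa D}f(\Phi_w)\beta_{w,0}\,dx,\qquad\hat\mu(\xi)=\int e^{i\xi t}d\mu(t).
\]
Its mass is $\cO(R^{\kappa\theta})$. By \eqref{eq:low} and \eqref{eq:V},
\begin{equation}\label{eq:P}
\int_0^\infty e^{-\xi/R}|\hat\mu(\xi)|\,d\xi\ge\int\frac{R\,d\mu(t)}{1+R^2(t-\ell_*)^2}\ge cR^{1+\alpha-\sigma-2\kappa\theta}.
\end{equation}

The interval $0\le\xi\le R^\theta$ contributes $\cO(R^{2\kappa\theta})$ to the left hand side. For $\xi\ge R^\theta=e^T$ we use Theorem \ref{th:tr} with one term. Its remainder is $\cO(R^{\kappa\theta})$, as $\sigma\le1$. Configurations with $\ve^{|w|}=-1$ occur only for $d=2$ and odd $|w|$. By Lemma \ref{le:nd} and \eqref{eq:beta} they also contribute $\cO(R^{\kappa\theta})$. Thus
\[
|\hat\mu(\xi)|\le C\xi^{-\sigma}\Big(\sum_je^{-(s_j-\xi)^2}+\xi^{p+1}R^{-p-2}+R^{\kappa\theta}\Big),\qquad\xi\ge R^\theta .
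\]
Suppose that $\cN(A,R)=\cO(R^\delta)$. Then the left hand side of \eqref{eq:P} is at most
\[
C\sum_js_j^{-\sigma}e^{-s_j/R}+CR^{1-\sigma+2\kappa\theta}\le CR^{\delta-\sigma+2\kappa\theta}.
\]
By the choice of $\theta$, this contradicts \eqref{eq:P} for large $R$.
\end{proof}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We prove Proposition \ref{pr:WKB} by applying the stationary phase formula one reflection at a time. For hyperbolic dynamics this iteration, with remainders controlled in $L^2$, is carried out in \cite{NZ}. Here the polynomial bounds of Lemma \ref{le:S} replace hyperbolicity.

\begin{proof}[Proof of Proposition \ref{pr:WKB}]
For $n=1$ take $b_{w,k}=m_k$. Let $n\ge2$ and $w'=(j_0,\dots,j_{n-1})$. Fix $x,y$ and consider the convex function
\[
f(z)=|x-z|+S_{w'}(z,y),\qquad z\in D_{j_{n-1}}.
\]
It attains its minimum $S_w(x,y)$ at $z_*=x_{n-1}(x,y)$, where $\nabla f(z_*)=-\mu_*\nu(z_*)$ with $\mu_*>0$. The Hessian $Q_*$ of $f|_{\pa D}$ at $z_*$ satisfies $c\le Q_*\le C$. The lower bound comes from the term $|x-z|$, because $h(z_*,x)\ge2\omega$ and the other terms are non-negative. The upper bound comes from \eqref{eq:grad}.

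Let $\mathcal K$ be the set of $z\in\pa D_{j_{n-1}}$ with $h(z,x)\ge\omega/2$ and $(z,y)\in U_{w'}$. On $\mathcal K$ the normal component of $\nabla f$ is negative. The convexity of the body and of $S_{w'}$ gives
\begin{align*}
|\nabla_Tf(z)|\,|z-z_*|&\ge\langle\nabla f(z)-\nabla f(z_*),z-z_*\rangle\\
&\ge\langle e(x,z)-e(x,z_*),z-z_*\rangle\ge d_0\,|e(x,z)-e(x,z_*)|^2 .
\end{align*}
The central projection $z\mapsto e(x,z)$ is an embedding of $\{z\in\pa D_{j_{n-1}}:h(z,x)>0\}$. By compactness it is bi-Lipschitz on $\{h(z,x)\ge\omega/2\}$, uniformly in $x$. Hence
\begin{equation}\label{eq:A1}
|\nabla_Tf(z)|\ge c|z-z_*|,\qquad z\in\mathcal K .
\end{equation}

For $\varphi$ supported in $\mathcal K$, the stationary phase formula \cite[Theorem 7.7.5]{Ho} now reads
\begin{equation}\label{eq:A2}
\Big|\Big(\frac{\xi}{2\pi i}\Big)^\sigma\int e^{i\xi f}\varphi\,dz-e^{i\xi S_w}\sum_{k<N}\xi^{-k}(L_k\varphi)(z_*)\Big|\le C_Nn^{C_N}\|\varphi\|_{C^{l_N}}\,\xi^{-N}.
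\end{equation}
Here $L_0=(\det Q_*)^{-1/2}$. In a chart, $L_k$ is a differential operator of order $2k$ whose coefficients are $L_0$ times polynomials in $Q_*^{-1}$ and in the derivatives of $f$ and of the surface density.

To check the polynomial dependence on $n$ in \eqref{eq:A2}, split $\varphi$ at distance $\varrho=c_Nn^{-C_N}$ from $z_*$. In the outer part integrate by parts, using \eqref{eq:A1} and Lemma \ref{le:S}. In the inner part rescale $z-z_*$ by $\varrho$. The phase $\varrho^{-2}(f-f(z_*))$ then has the required derivatives bounded independently of $n$, and the cited theorem applies with parameter $\xi\varrho^2$.

Define recursively
\[
b_{w,k}(x,y)=\sum_{k_1+k_2+k_3=k}L_{k_1}\big[m_{k_2}(x,\cdot)\,b_{w',k_3}(\cdot,y)\big](z_*)=:\sum_{l=0}^k\mathcal L_{w,l}\,b_{w',k-l}(x,y).
\]
A part of a minimizing polygon is minimizing, so these functions are supported in $U_w$. For the same reason $b_{w,0}$ is the product of the $n$ factors $m_0(x_{i+1},x_i)\ge0$ and of $n-1$ factors of the form $(\det Q_*)^{-1/2}$. On $U'_w$ all the cut-offs $\chi$ equal $1$, by \eqref{eq:refl}. So there $b_{w,0}\ge c^n$.

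Unfolding the recursion, we write $b_{w,k}$ as a sum of at most $n^k$ products of operators $\mathcal L$ applied to some $m_{k'}$. In each product at most $k$ operators have index $l\ge1$. Each of these is a differential operator of order at most $2k$ followed by the substitution $z=z_*$. The $C^l$ norms of its coefficients and of $z_*$ are polynomial in $n$.

The other operators form at most $k+1$ runs of consecutive operators of index $0$. A whole run acts by a \emph{single} substitution $(x,y)\mapsto(x_i(x,y),y)$, with $x_i$ one of the maps in Lemma \ref{le:S}, followed by a multiplication. The multiplier has one factor for each operator of the run. Each factor is bounded by a constant $C_2$ depending only on $D$, $\chi$ and $a$, and its $C^l$ norm is polynomial in $n$. By the Leibniz and chain rules,
\[
\|b_{w,k}\|_{C^l}\le C_{k,l}\,n^{C_{k,l}}C_2^n .
\]
We may assume $C_2\ge1$. Notice that $C_2$ does not depend on $k$ or $l$.

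Finally, let $r_w(x,y)$ be the difference to be estimated in the proposition. By Lemma \ref{le:M}(i) and \eqref{eq:A2},
\[
r_w(\cdot,y)=\tM_{j_nj_{n-1}}r_{w'}(\cdot,y)+\cO_{L^\infty}\big(n^{C_N}C_2^n\xi^{\sigma-N}\big).
\]
Since $\|\tM_{ij}\|\le1$ on $L^2$, induction gives $\sup_y\|r_w(\cdot,y)\|_{L^2}=\cO(n^{C_N+1}C_2^n\xi^{\sigma-N})$. The kernel of $\tM$ is $\cO(\xi^\sigma)$, so one more use of the recursion bounds $\|r_w\|_\infty$ with an additional factor $\xi^\sigma$. We remove this factor by expanding to order $N+d$ and moving the last $d$ terms into the remainder. Any sufficiently large $B>C_2$ has the required properties.
\end{proof}

\end{document}
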